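\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremm}{Theorem}
\newtheorem{corollarym}[theoremm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SQ}{\mathcal{Q}}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\SW}{\mathcal{W}}
\newcommand{\SZ}{\mathcal{Z}}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

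\title[$C^1$-generic cw-expansive and expansive diffeomorphisms]{$C^1$-generic continuum-wise expansive and expansive diffeomorphisms in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37D20; Secondary 37C20, 37B05}
\keywords{Continuum-wise expansiveness, countable expansiveness, generic, quasi-Anosov}

\begin{document}

\begin{abstract}
We show that a $C^1$-generic diffeomorphism of a closed manifold $M$ is continuum-wise expansive if and only if it is Axiom A, has no cycles, and satisfies $\dim W^s(x)+\dim W^u(x)\leq\dim M$ at every point. In that case it is even countably expansive. On surfaces the condition means that there are no sinks and no sources. We also characterize the generic $N$-expansive diffeomorphisms, and we prove that $C^1$-generic expansive diffeomorphisms are quasi-Anosov, which solves a problem stated by Artigue, Carvalho and Cueto.
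\end{abstract}

\maketitle

\section{Introduction}

Hyperbolicity forces nearby orbits to separate, and it is natural to ask how much hyperbolicity can be recovered from the separation of orbits. For robust properties the answer is classical. Call a diffeomorphism \emph{hyperbolic} if it is Axiom A and has no cycles. Ma\~n\'e \cite{M1,M2} showed that the $C^1$-robustly expansive diffeomorphisms are the \emph{quasi-Anosov} ones, that is, the hyperbolic diffeomorphisms whose stable and unstable manifolds never share a tangent direction. On surfaces they are Anosov, while in dimension three they need not be \cite{FR}.

Expansiveness has been weakened in several steps \cite{Mo,CC,MS,Kato}:
\begin{align*}
\text{expansive}&\Rightarrow N\text{-expansive}\Rightarrow\text{finite expansive}\\
&\Rightarrow\text{countably expansive}\Rightarrow\text{cw-expansive}.
\end{align*}
These ask that the dynamical balls of some fixed radius be, respectively, singletons, sets with at most $N$ points, finite, countable, or free of non-trivial continua. Countable expansiveness is the same as measure expansiveness \cite{AC}. By a theorem of Sakai \cite{Sakai}, the five classes have the same $C^1$ interior. For $r\geq2$ this fails in the $C^r$ topology, as Artigue \cite{Art} showed on the bitorus.

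Less is known about generic properties. Arbieto \cite{Arb} proved that $C^1$-generic expansive diffeomorphisms are hyperbolic, and Lee \cite{Lee} extended this to continuum-wise expansive (cw-expansive) ones. The work closest to ours is that of Artigue, Carvalho and Cueto \cite{ACC}. Their main theorem says that the generic diffeomorphism in a $C^1$ neighborhood of the bitorus example of \cite{APV} is cw-expansive and not expansive. They also show that generic expansive surface diffeomorphisms are Anosov, and they state as an open problem whether generic expansive diffeomorphisms are quasi-Anosov in higher dimensions. According to a note in \cite{ACC}, Ma \cite{Ma} has shown that generic $N$-expansive surface diffeomorphisms are Anosov.

In this article we determine the generic members of all five classes, on every closed connected manifold $M$ of dimension $d\geq2$. For a hyperbolic diffeomorphism $f$ and $x\in M$, define the \emph{defect}
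$$\kappa_f(x)=d-\dim W^s(x)-\dim W^u(x),$$
and call $x$ a \emph{tangency} if $T_xW^s(x)\cap T_xW^u(x)\neq\{0\}$. Consider the sets
\begin{align*}
\SH&=\{f\text{ hyperbolic}:\ \kappa_f\geq0\text{ everywhere}\},\\
\SH_0&=\{f\in\SH:\ \kappa_f>0\text{ at every tangency}\},\\
\SQ&=\{f\text{ hyperbolic}:\ f\text{ has no tangencies}\}.
\end{align*}
Then $\SQ\subset\SH_0\subset\SH$, and $\SQ$ is the set of quasi-Anosov diffeomorphisms. Our main result is the following.

\begin{theoremm}\label{main}
There is a residual subset of $\diff^1(M)$ each of whose elements $f$ satisfies:
\begin{enumerate}
\item $f$ is cw-expansive $\iff$ $f$ is countably expansive $\iff$ $f\in\SH$;
\item $f$ is finite expansive $\iff$ $f$ is $N$-expansive for some $N$ $\iff$ $f\in\SH_0$;
\item $f$ is expansive $\iff$ $f$ is quasi-Anosov.
\end{enumerate}
\end{theoremm}

Item (1) replaces the single neighborhood of \cite{ACC} by the largest possible region, and it strengthens the conclusion from totally disconnected to countable dynamical balls. Item (3) solves the problem mentioned above. The sufficiency in (1) holds in every differentiability class and in a more precise form.

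\begin{theoremm}\label{countable}
Every $f\in\SH$ has a $C^1$ neighborhood $\SU\subset\SH$ and constants $c>0$ and $N\geq1$ with the following property. For each $1\leq r\leq\infty$ and each $g$ in a $C^r$-residual subset of $\SU\cap\diff^r(M)$, every dynamical ball $\Gamma^g_c(x)$ has at most $N$ accumulation points, and it has at most $N$ points if $\kappa_g(x)>0$.
\end{theoremm}

On surfaces the classification is particularly simple. It shows that in the main theorem of \cite{ACC} one can have countable dynamical balls, but not finite ones.

\begin{corollarym}\label{surfaces}
A $C^1$-generic diffeomorphism of a closed surface is cw-expansive if and only if it has no sinks and no sources, and then it is countably expansive. It is finite expansive if and only if it is Anosov. In particular, the bitorus has a non-empty $C^1$-open set of diffeomorphisms whose generic element is countably expansive and not finite expansive.
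\end{corollarym}

In dimension three, generic $N$-expansiveness no longer implies expansiveness.

\begin{corollarym}\label{three}
There is a non-empty open subset of $\diff^1(\mathbb{T}^3\#\mathbb{T}^3)$ whose generic element is $N$-expansive for some $N$ and is not expansive.
\end{corollarym}

As in \cite{ACC}, we combine Baire's theorem with perturbations supported in wandering regions, but the perturbations are of a different kind. For Theorem \ref{countable} we translate the unstable manifolds independently in $N$ small balls. The pairs of local leaves form a set of finite box dimension, so for large $N$ and almost every translation no pair is non-transverse in all the balls. This counting follows the pattern of the prevalence arguments of \cite{SYC}, with an elementary case of the quantitative Sard theorem \cite{Yom}. For item (3) of Theorem \ref{main} we first show that generic expansiveness bounds the topological dimension of the heteroclinic set near a tangency. Here we adapt N\"obeling's classical argument with rational coordinates. The bound leaves enough room to remove the tangencies by a corrugation, the basic step of Gromov's convex integration \cite{Gr}, which we use in the form given by Theilli\`ere \cite{Th}.

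\section{Hyperbolicity and generic expansiveness}

In this section we fix the definitions, collect the facts of hyperbolic theory that we need, and show that the condition $f\in\SH$ is generically necessary for cw-expansiveness.

\begin{definition}[Dynamical balls]
For a diffeomorphism $f$ and $\eps>0$, let $W^s_\eps(x,f)$ be the set of $y\in M$ with $\dist(f^n(x),f^n(y))\leq\eps$ for all $n\geq0$. Put $W^u_\eps(x,f)=W^s_\eps(x,f^{-1})$. The \emph{dynamical ball} of radius $\eps$ is
$$\Gamma^f_\eps(x)=W^s_\eps(x,f)\cap W^u_\eps(x,f).$$
\end{definition}

\begin{definition}[Forms of expansiveness]
We say that $f$ is \emph{expansive}, \emph{$N$-expansive}, \emph{finite expansive}, \emph{countably expansive} or \emph{cw-expansive} if there is $\eps>0$ such that every $\Gamma^f_\eps(x)$ is, respectively, a singleton, of cardinality at most $N$, finite, at most countable, or totally disconnected.
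\end{definition}

\begin{definition}[Transverse points]
Let $\SF\subset\diff^1(M)$ be the open set of hyperbolic diffeomorphisms. For $f\in\SF$ write $E^s_f(x)=T_xW^s(x)$ and $E^u_f(x)=T_xW^u(x)$. We call $x$ \emph{transverse} if $E^s_f(x)+E^u_f(x)=T_xM$.
\end{definition}

Recall that $E^s_f(x)$ consists exactly of the vectors with bounded forward orbit under $Df$, and $E^u_f(x)$ of those with bounded backward orbit \cite{M2}. Non-wandering points are transverse and are not tangencies.

\begin{theorem}[\cite{Lee}, Theorem A]\label{lee}
The cw-expansive diffeomorphisms outside $\SF$ form a meager subset of $\diff^1(M)$.
\end{theorem}

\subsection{Standard neighborhoods}
Let $f\in\SF$, and number its basic sets $\Lambda_1,\dots,\Lambda_\ell$ in any way such that $W^u(\Lambda_i)\cap W^s(\Lambda_j)\neq\emptyset$ implies $i\leq j$. We call such a numbering \emph{admissible}. Let $s_i$ and $u_i$ be the stable and unstable dimensions of $\Lambda_i$. Note that
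$$\kappa_f=u_j-u_i\quad\text{on }W^u(\Lambda_i)\cap W^s(\Lambda_j).$$
There are arbitrarily small disjoint compact neighborhoods $U_i$ of the $\Lambda_i$, an open neighborhood $\SU\subset\SF$ of $f$, and constants $c_0\geq2c>0$ for which (H1)--(H3) below hold. We call $\SU$, with these data, a \emph{standard neighborhood}.

\smallskip
\noindent\textbf{(H1)} The basic sets of $g\in\SU$ are $\Lambda_i(g)=\bigcap_{n\in\Z}g^n(U_i)\subset\inte U_i$, and $\Omega(g)$ is the maximal invariant set in $\bigcup_iU_i$. The dimensions $s_i,u_i$ do not depend on $g$, and the numbering is admissible for $g$. The sets $\bigcup_{i\geq a}W^u(\Lambda_i(g))$ and $\bigcup_{j\leq b}W^s(\Lambda_j(g))$ are closed for all $a,b$.

\smallskip
For $m\geq0$ define the compact sets
\begin{gather*}
K^s_{j,m}(g)=\bigcap_{n\geq m}g^{-n}(U_j),\qquad K^u_{i,m}(g)=\bigcap_{n\geq m}g^{n}(U_i),\\
X_{ijm}(g)=K^u_{i,m}(g)\cap K^s_{j,m}(g).
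\end{gather*}
They increase with $m$, and the sets $X_{ijm}(g)$ cover $M$. The conditions $x\in K^s_{j,m}(g)$ and $x\in K^u_{i,m}(g)$ are closed in $(g,x)\in\SU\times M$.

\smallskip
\noindent\textbf{(H2)} Fix $j$ and $m$. For $x\in K^s_{j,m}(g)$ there is a compact embedded $s_j$-disc $D^s_g(x)\subset W^s(x,g)$ that contains $W^s_{c_0}(x,g)$ in its interior. It depends continuously on $(g,x)$ in the $C^1$ topology, and $\diam g^n(D^s_g(x))\to0$ as $n\to\infty$, uniformly in $(g,x)$. In particular $E^s_g(x)$ is continuous on the set of these pairs. Moreover, any compact disc in a stable manifold of $g$ is $C^1$-approximated by discs in stable manifolds of all nearby diffeomorphisms. The symmetric statements hold for unstable manifolds.

\smallskip
\noindent\textbf{(H3)} There is a finite family $\SB$ of open coordinate balls such that $g^n(B)\cap B=\emptyset$ for all $B\in\SB$, $g\in\SU$ and $n\neq0$. Every orbit of $g\in\SU$ outside $\Omega(g)$ has a point whose closed $2c$-neighborhood lies in some $B\in\SB$.

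\smallskip
Property (H1) comes from the filtration and $\Omega$-stability theorems \cite{Shub}. Property (H2) is the stable manifold theorem \cite{Shub,KH,PT}, with $D^s_g(x)$ the preimage under $g^m$ of the local stable manifold of $g^m(x)$. For (H3), recall that $\Omega(f)$ is the chain recurrent set of $f$. Hence every point outside it has a neighborhood that is wandering for all $g$ close to $f$. Cover the compact set $M\setminus\bigcup_i\inte U_i$ by finitely many such balls, shrink $\SU$, and choose $c$ by the Lebesgue number lemma.

When we work in $B\in\SB$, we identify it with the open unit ball of $\R^d$ by a chart defined near its closure. A ball or an affine map is \emph{rational} if its parameters in these coordinates are rational. We write $hg$ for $h\circ g$.

\begin{lemma}\label{open}
The set $\SH$ is open. If $f\in\SH$, then $\{x:\kappa_f(x)=0\}$ is closed.
\end{lemma}

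\begin{proof}
For $f\in\SH$, the unstable dimension does not decrease along connections between basic sets. So there is an admissible numbering with $u_1\leq\dots\leq u_\ell$. By (H1) it remains admissible near $f$, which gives the openness. If $[a,b]$ is a maximal interval on which $u_i$ is constant, the set $\bigcup_{i\geq a}W^u(\Lambda_i)\cap\bigcup_{j\leq b}W^s(\Lambda_j)$ is closed by (H1). The union of these finitely many sets is $\{\kappa_f=0\}$.
\end{proof}

The next lemma describes all our perturbations; compare \cite[Section 3]{ACC}.

\begin{lemma}\label{wandering}
Let $h$ be a diffeomorphism supported in $B\in\SB$, and let $g,hg\in\SU$. For $x\in B$ and $n\geq1$,
$$(hg)^n(x)=g^n(x),\qquad (hg)^{-n}(x)=g^{-n}(h^{-1}(x)).$$
Consequently:
\begin{enumerate}
\item inside $B$, and for $m\geq1$, we have $K^s_{j,m}(hg)=K^s_{j,m}(g)$ and $K^u_{i,m}(hg)=h(K^u_{i,m}(g))$;
\item $E^s_{hg}(x)=E^s_g(x)$ and $E^u_{hg}(x)=Dh\,E^u_g(h^{-1}(x))$ for $x\in B$;
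\item if $x\in B$ is fixed by $h$, $\Delta^s\subset B\cap W^s_\eps(x,g)$ and $\Delta^u\subset B\cap W^u_\eps(x,g)$, then $\Delta^s\cap h(\Delta^u)\subset\Gamma^{hg}_\eps(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formulas hold because $g$-orbits never return to $B$. Items (1) and (3) follow at once. For (2), differentiate the formulas and use the description of $E^s$ and $E^u$ by bounded orbits.
\end{proof}

\begin{proposition}\label{necessary}
The cw-expansive diffeomorphisms outside $\SH$ form a meager set.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the set of $g\in\SF$ having a transverse point of negative defect. It is open by (H2). Near such a point, a stable disc and an unstable disc intersect in a manifold of positive dimension. Short arcs of this manifold lie in dynamical balls of arbitrarily small radius, so no element of $\mathcal T$ is cw-expansive.

Let $f\in\SF\setminus\SH$, and take a standard neighborhood of $f$. There is a point $x$ with $\kappa_f(x)<0$, which we may take in some $B\in\SB$. Choose $h$ supported in $B$ and arbitrarily $C^1$-close to the identity, with $h(x)=x$ and $E^s_f(x)+Dh\,E^u_f(x)=T_xM$. By Lemma \ref{wandering}, $hf\in\mathcal T$. So the cw-expansive elements of $\SF\setminus\SH$ lie in the boundary of $\mathcal T$, which is nowhere dense. Theorem \ref{lee} completes the proof.
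\end{proof}

\section{Generic countable expansiveness}

In this section we prove Theorem \ref{countable}. We first estimate the size of the family of local leaves and the measure of a set of critical values. Then we show that the diffeomorphisms with many non-transverse points in one dynamical ball form a meager set. We write $I=[-1,1]$.

\subsection{Two estimates}
The first lemma is the familiar H\"older continuity of the stable lamination. We include the argument because we need the exponent to be uniform on a $C^1$ neighborhood.

\begin{lemma}\label{holder}
The standard neighborhood $\SU$ can be chosen so that, for some $\alpha>0$, the following holds for every $g\in\SU$ of class $C^\infty$. Each $K^s_{j,0}(g)$ is a finite union of sets $P$, each carrying a $C^2$-bounded family of embeddings $\sigma_z\colon I^{s_j}\to W^s(z,g)$, $z\in P$, such that $W^s_{c_0}(z,g)\subset\sigma_z(I^{s_j})$ and
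$$\sup_\xi\dist(\sigma_z(\xi),\sigma_{z'}(\xi))\leq C\dist(z,z')^\alpha\quad\text{for }z,z'\in P.$$
The constant $C$ and the $C^2$ bound may depend on $g$. The same holds for $K^u_{i,0}(g)$.
\end{lemma}

\begin{proof}
Use a metric adapted to $\Omega(f)$; this changes distances by a bounded factor. Extend the hyperbolic splitting continuously to a splitting $\tilde E^s\oplus\tilde E^u$ near $\Omega(f)$, and take a narrow cone field around $\tilde E^u$. There are $\eps>0$ and $0<\lambda<1<L$ such that, if $U_j$ and $\SU$ are small, every $g\in\SU$ is $L$-Lipschitz and has the following property. If $y$ is $\eps$-close to $U_j$, $\dist(y,y')\leq3\eps$ and $\exp_y^{-1}(y')$ is in the cone, then $\exp_{g(y)}^{-1}(g(y'))$ is in the cone and
$$\dist(g(y),g(y'))\geq\lambda^{-1}\dist(y,y').$$

Fix $z_0\in K^s_{j,0}(g)$ and a neighborhood $P$ of $z_0$ in this set, of diameter much smaller than $\eps$. By the stable manifold theorem, the local stable manifolds of the points $z\in P$ are graphs
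$$\sigma_z(\xi)=\exp_{z_0}(\xi+\varphi_z(\xi)),\qquad\varphi_z(\xi)\in\tilde E^u(z_0),$$
over a common cube of $\tilde E^s(z_0)$, and they are bounded in $C^2$. The size of the cube and $c_0$ can be chosen independently of $g$ and $z_0$ so that these graphs contain $W^s_{c_0}(z,g)$ and are contained in $W^s_\eps(z,g)$.

For $z\neq z'$ in $P$, the points $y=\sigma_z(\xi)$ and $y'=\sigma_{z'}(\xi)$ satisfy the cone condition. Let $k\geq0$ be the largest integer with $L^k\dist(z,z')\leq\eps$. Then $\dist(g^n(y),g^n(y'))\leq3\eps$ for $0\leq n\leq k$. Hence
$$\dist(y,y')\leq3\eps\lambda^k\leq C\dist(z,z')^\alpha,\qquad\alpha=\frac{\log\lambda^{-1}}{\log L}.$$
Finitely many sets $P$ cover $K^s_{j,0}(g)$. The unstable case is symmetric, and we keep the smaller exponent.
\end{proof}

A point is \emph{critical} for a map into $\R^d$ if the derivative there is not surjective.

\begin{lemma}\label{sard}
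Let $q\leq d$ and $0<\rho<1$. Let $\mathcal S$ be a family of maps $I^q\to\R^d$ with $C^2$ norms at most $K$, any two of which are at uniform distance at most $\rho$. Then the set of all critical values of all members of $\mathcal S$ has outer measure at most $C\sqrt\rho$, where $C$ depends only on $K$ and $d$.
\end{lemma}

\begin{proof}
Divide $I^q$ into $O(\rho^{-q/2})$ cubes of side at most $\sqrt\rho$. Suppose that a cube $Q$ contains a critical point $\zeta$ of some $\Phi\in\mathcal S$. By Taylor's formula, $\Phi(Q)$ lies within $O(\sqrt\rho)$ of $\Phi(\zeta)$ and within $O(\rho)$ of a hyperplane. The same is then true, with the same point and hyperplane, of $\Phi'(Q)$ for every $\Phi'\in\mathcal S$. So all these images lie in one set of measure $O(\rho^{(d+1)/2})$. Summing over the cubes gives $O(\rho^{(d+1-q)/2})$, which is $O(\sqrt\rho)$.
\end{proof}

\subsection{Local density of countable expansiveness}
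Let $\SU\subset\SH$ be a standard neighborhood as in Lemma \ref{holder}, and fix an integer $N>4d/\alpha$. Choose $B\in\SB$, disjoint rational closed balls $V_1,\dots,V_N\subset B$, indices $i,j$, and $m\geq1$. Let $\SZ$ be the set of $g\in\SU$ for which there are non-transverse points $x_l\in V_l\cap X_{ijm}(g)$, $1\leq l\leq N$, all belonging to $\Gamma^g_{2c}(x_1)$.

\begin{proposition}\label{meager}
For every $1\leq r\leq\infty$, the set $\SZ\cap\diff^r(M)$ is closed and nowhere dense in $\SU\cap\diff^r(M)$.
\end{proposition}

\begin{proof}
The conditions on $(g,x_1,\dots,x_N)$ are closed by (H2), so $\SZ$ is closed in $\SU$. If $s_j+u_i>d$, then $\SZ$ is empty because $\SU\subset\SH$. Assume $q=s_j+u_i\leq d$. It suffices to approximate each $g\in\SU$ of class $C^\infty$, in the $C^\infty$ topology, by diffeomorphisms outside $\SZ$.

Take smooth functions $\beta_l$ with disjoint compact supports in $B$, with $\beta_l=1$ near $V_l$. For small $t=(t_1,\dots,t_N)\in(\R^d)^N$ define
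$$h_t(y)=y+\sum_{l=1}^N\beta_l(y)t_l,\qquad g_t=h_tg.$$
We show that $g_t\notin\SZ$ for almost every small $t$.

Let $\pi\colon M\to\R^d$ be a smooth map that equals the chart on $B$. Take $P\subset K^s_{j,0}(g)$ and $P'\subset K^u_{i,0}(g)$ from Lemma \ref{holder}, with their families $\sigma_z$ and $\tau_w$. For $(z,w)\in P\times P'$ define $\Phi_{z,w}\colon I^q\to\R^d$ by
$$\Phi_{z,w}(\xi,\zeta)=\pi\bigl(g^{-m}(\sigma_z(\xi))\bigr)-\pi\bigl(g^m(\tau_w(\zeta))\bigr).$$
These maps are bounded in $C^2$, and they depend $\alpha$-H\"older continuously on $(z,w)$ in the uniform norm.

Suppose that $g_t\in\SZ$, with points $x_1,\dots,x_N$. Put $y_l=h_t^{-1}(x_l)=x_l-t_l$, $z=g^m(x_1)$ and $w=g^{-m}(y_1)$. By Lemma \ref{wandering}, $(z,w)$ belongs to one of the finitely many products $P\times P'$, and
$$g^m(x_l)\in W^s_{c_0}(z,g),\qquad g^{-m}(y_l)\in W^u_{c_0}(w,g).$$
Hence $t_l=x_l-y_l$ is a value of $\Phi_{z,w}$. Since $Dh_t(y_l)$ is the identity, the image of the derivative of $\Phi_{z,w}$ at the corresponding point is
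$$E^s_g(x_l)+E^u_g(y_l)=E^s_{g_t}(x_l)+E^u_{g_t}(x_l)\neq\R^d.$$
Thus $t_1,\dots,t_N$ are all critical values of the same map $\Phi_{z,w}$.

Given $\rho\in(0,1)$, cover each $P\times P'$ by $O(\rho^{-2d/\alpha})$ sets on each of which $\Phi_{z,w}$ varies by at most $\rho$. By Lemma \ref{sard}, the parameters $t$ arising from one of these sets have outer measure $O(\rho^{N/2})$. So the set of small $t$ with $g_t\in\SZ$ has outer measure $O(\rho^{N/2-2d/\alpha})$. This tends to $0$ with $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{countable}]
By Lemma \ref{open} we may take $\SU\subset\SH$ as above. There are countably many sets $\SZ$, so a $C^r$-generic $g\in\SU\cap\diff^r(M)$ belongs to none of them. Fix such a $g$ and $x\in M$. By (H2), $\Gamma^g_c(x)$ lies in the interiors of discs $D^s_g(x)$ and $D^u_g(x)$. In particular, $\kappa_g$ is constant on it.

Suppose that $\Gamma^g_c(x)$ contains $N$ distinct non-transverse points $x_1,\dots,x_N$. They are wandering and belong to $\Gamma^g_{2c}(x_1)$. By (H3), after iterating we may assume that they lie in one $B\in\SB$. They have the same stable and unstable manifolds, so they lie in a common $X_{ijm}(g)$. Separating them by rational balls, we find that $g$ belongs to one of the sets $\SZ$, a contradiction.

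So $\Gamma^g_c(x)$ has fewer than $N$ non-transverse points. If $\kappa_g(x)>0$, none of its points is transverse, and it has fewer than $N$ points. If $\kappa_g(x)=0$, the two discs have complementary dimensions, so every transverse point is isolated in $\Gamma^g_c(x)$. Then there are fewer than $N$ accumulation points.
\end{proof}

\section{Generic finite expansiveness}

We now show that tangencies of defect zero are, generically, the only obstruction to finite expansiveness in $\SH$. Throughout this section and the next, $\SU\subset\SH$ is a standard neighborhood. We begin with Ma\~n\'e's secant argument \cite{M1}.

\begin{lemma}\label{secant}
Let $f\in\SF$ and let $Y$ be a compact invariant set containing no tangencies. Then there is $\eps>0$ such that $\Gamma^f_\eps(x)=\{x\}$ for all $x\in Y$.
\end{lemma}

\begin{proof}
Otherwise there are $x_n\in Y$ and $y_n\neq x_n$ with
$$\delta_n=\sup_{k\in\Z}\dist(f^k(x_n),f^k(y_n))\to0.$$
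After iterating, we may assume $\dist(x_n,y_n)\geq\delta_n/2$. A subsequence of the unit vectors $\exp_{x_n}^{-1}(y_n)/\dist(x_n,y_n)$ converges to a unit vector $v$ at a point of $Y$. It satisfies $\|Df^kv\|\leq2$ for all $k\in\Z$, so that point is a tangency.
\end{proof}

\subsection{A perturbation lemma}
Fix a smooth function $\beta\colon\R^d\to[0,1]$ that equals $1$ on $B(0,1)$ and is supported in $B(0,2)$. Given a ball $B(z,\rho)$ and an affine map $A$ of $\R^d$, put
\begin{equation}\label{hA}
h_A(y)=y+\beta\Bigl(\frac{y-z}{\rho}\Bigr)(A(y)-y).
\end{equation}
This map equals $A$ on $B(z,\rho)$, is supported in $B(z,2\rho)$, and depends continuously on $A$.

\begin{lemma}\label{second}
Let $\Delta^s,\Delta^u\subset B$ be $C^1$ discs whose dimensions add up to at most $d$, with a common tangent direction at a common interior point $x_0$. Then there are a rational ball with $\overline{B(z,2\rho)}\subset B\setminus\{x_0\}$, an affine map $A_0$, and interior points $a_0\in\Delta^s$ and $b_0\in\Delta^u\cap B(z,\rho)$ such that
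$$A_0(b_0)=a_0,\qquad T_{a_0}\Delta^s\cap DA_0(T_{b_0}\Delta^u)=\{0\}.$$
They can be chosen so that $h_{A_0}$ is a diffeomorphism as $C^1$-close to the identity as we wish.
\end{lemma}

\begin{proof}
Let $v$ be a common unit tangent vector. For small $\delta>0$ choose $a_0\in\Delta^s$ and $b_0\in\Delta^u$, both of the form $x_0+\delta v+o(\delta)$. Choose a rational $z$ within $\delta/100$ of $x_0+\delta v$ and a rational $\rho\in(\delta/5,\delta/4)$. By the assumption on dimensions, there is a linear map $L$ with $\|L-\mathrm{Id}\|<\delta$ and $T_{a_0}\Delta^s\cap L(T_{b_0}\Delta^u)=\{0\}$. Put $A_0(y)=a_0+L(y-b_0)$. On $B(z,2\rho)$ we have $|A_0(y)-y|=o(\delta)$, while the cutoff in \eqref{hA} has derivative $O(1/\delta)$. Hence $h_{A_0}$ tends to the identity in the $C^1$ topology as $\delta\to0$.
\end{proof}

\subsection{Infinite dynamical balls}

\begin{proposition}\label{infinite}
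For generic $g\in\SU$ the following holds. If $g\notin\SH_0$, then there is a point $x$ such that $\Gamma^g_\eps(x)$ is infinite for every $\eps>0$.
\end{proposition}

\begin{proof}
Fix $B\in\SB$, $m\geq1$, and $i,j$ with $u_i=u_j$. Let $T(g)$ be the set of tangencies in $B\cap X_{ijm}(g)$, which is closed in $B$. There are countably many choices, and $g\notin\SH_0$ implies $T(g)\neq\emptyset$ for one of them. So it suffices to find $x$ for generic $g$ with $T(g)\neq\emptyset$.

For integers $n>1/c$, let $O_n(g)$ be the set of $x\in T(g)$ for which there is a transverse point $y$ with
$$\sup_{k\in\Z}\dist(g^k(x),g^k(y))<1/n.$$
Such a $y$ differs from $x$, and it is a transverse intersection of the interiors of $D^s_g(x)$ and $D^u_g(x)$. By (H2), this intersection and the strict inequality persist. Hence $\{(g,x):x\in O_n(g)\}$ is open in $\{(g,x):x\in T(g)\}$.

For each rational closed ball $V\subset B$, consider the closed set and the open sets
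$$\SZ_V=\{g\in\SU:T(g)\cap V\neq\emptyset\},\qquad\SW_{V,n}=\inte\{g\in\SU:O_n(g)\cap V\neq\emptyset\}.$$
Their boundaries are nowhere dense, so a generic $g$ lies on none of them. Fix such a $g$. We claim that if $x_0\in T(g)\cap\inte V$, then $g\in\SW_{V,n}$.

Apply Lemma \ref{second} to small stable and unstable discs through $x_0$, contained in $B\cap W^s_{1/(2n)}(x_0,g)$ and $B\cap W^u_{1/(2n)}(x_0,g)$ respectively. It gives $h=h_{A_0}$, arbitrarily close to the identity. By Lemma \ref{wandering}, $x_0\in T(hg)$, and $a_0$ is a transverse point of $hg$ in $\Gamma^{hg}_{1/(2n)}(x_0)$. So $x_0\in O_n(hg)$.

By the openness above, there is a rational closed ball $V'\subset V$ around $x_0$, disjoint from the support of $h$, such that $T(g')\cap V'\subset O_n(g')$ for all $g'$ near $hg$. Now $g$ belongs to $\SZ_{V'}$ and not to its boundary. Hence $h^{-1}g'\in\SZ_{V'}$ for all $g'$ near $hg$. For these $g'$, Lemma \ref{wandering} gives
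$$T(g')\cap V'=T(h^{-1}g')\cap V'\neq\emptyset.$$
Thus $hg\in\SW_{V,n}$. It follows that $g$ is in the closure of $\SW_{V,n}$. Since $g$ is not on its boundary, the claim is proved.

By the claim, each $O_n(g)$ is open and dense in the locally compact space $T(g)$. If $T(g)\neq\emptyset$, Baire's theorem gives a point $x$ in all the $O_n(g)$. Then $\Gamma^g_\eps(x)\neq\{x\}$ for every $\eps>0$. As $\bigcap_{\eps>0}\Gamma^g_\eps(x)=\{x\}$, all these nested sets are infinite.
\end{proof}

\section{Generic expansiveness}

In this section we prove that the expansive elements of $\SU\setminus\SQ$ form a meager set. Here $\dim$ denotes topological dimension. We use the following classical facts on separable metric spaces \cite[Chapters II--IV and VI]{HW}.

\begin{itemize}
\item[(D1)] The set of points of $\R^n$ with at most $k-1$ rational coordinates has dimension at most $k-1$.
\item[(D2)] A finite union of compact sets of dimension at most $k$ has dimension at most $k$, and $\dim(Y\times I)\leq\dim Y+1$.
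\item[(D3)] If $Y$ is compact and $\dim Y\leq k$, every continuous map $Y\to\R^{k+1}$ is a uniform limit of continuous maps that omit $0$.
\end{itemize}

Fix $\eps>0$, and let $\SE$ be the set of $g\in\diff^1(M)$ with $\Gamma^g_\eps(x)=\{x\}$ for all $x$. For each $n$, having a dynamical ball of radius $\eps$ and diameter at least $1/n$ is a closed condition. So $\SE$ is a $G_\delta$ set, and it is residual in the open set
$$\SV=\SU\cap\inte\overline{\SE}.$$
Let $\mathcal G$ be the countable set of diffeomorphisms of the form \eqref{hA}, with $A$ and $B(z,\rho)$ rational and $\overline{B(z,2\rho)}$ contained in some $B\in\SB$. Each map $g\mapsto hg$ is a homeomorphism of $\diff^1(M)$. Therefore
$$\SV_*=\{g\in\SV\cap\SE:\ hg\in\SE\text{ for all }h\in\mathcal G\text{ with }hg\in\SV\}$$
is residual in $\SV$.

\subsection{Dimension near a tangency}

\begin{lemma}\label{nobeling}
Let $k\geq1$, $\eta>0$ and
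$$G\subset\{(y,w)\in\R^d\times\R^k:|y|\leq1,\ |w|\leq\eta/2\}.$$
Suppose that $G$ misses the graph of every rational affine map $\psi(y)=Ly+q$ with $\|L\|<\eta$ and $|q|<\eta$. Then $\dim G\leq k-1$.
\end{lemma}

\begin{proof}
For $1\leq l\leq d+k$ put $\lambda_l(w)=\sum_{p=1}^kl^{p-1}w_p$. Any $k$ of these functionals are independent, by the Vandermonde determinant. Given a rational $\delta>0$, define
$$\phi_l(y,w)=\lambda_l(w)+\delta y_l\quad(l\leq d),\qquad\phi_l(y,w)=\lambda_l(w)\quad(l>d).$$
These are linear coordinates on $\R^{d+k}$: the last $k$ determine $w$, and the others then determine $y$.

Let $J$ be a set of $k$ indices. A system $\phi_l=r_l$, $l\in J$, with rational $r_l$, defines the graph of a map $y\mapsto\delta L_Jy+q$. Here $q$ is rational, and $L_J$ is a rational matrix that depends only on $J$. Choose $\delta$ so that $\delta\|L_J\|<\eta/2$ for all $J$. If such a graph contained a point $(y,w)\in G$, then $|q|\leq|w|+\delta\|L_J\|<\eta$, contrary to the hypothesis. So every point of $G$ has at most $k-1$ rational coordinates $\phi_l$, and (D1) applies.
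\end{proof}

\begin{proposition}\label{dimension}
Let $g\in\SV_*$, $B\in\SB$ and $m\geq1$. Let $x_0\in B\cap X_{ijm}(g)$ be a tangency, and let $k=u_j-u_i$ be its defect. Then $k\geq1$, and $x_0$ has a compact neighborhood in $X_{ijm}(g)$ of dimension at most $k-1$.
\end{proposition}

\begin{proof}
By (H2), for $x$ in a compact neighborhood $Y$ of $x_0$ in $X_{ijm}(g)$ there are stable and unstable discs
$$\Delta^s_x\subset B\cap W^s_{\eps/2}(x,g),\qquad\Delta^u_x\subset B\cap W^u_{\eps/2}(x,g).$$
They have dimensions $s_j$ and $u_i$, contain $x$ in their interiors, and have parametrizations $\sigma_x$ and $\tau_x$ that are continuous in $x$ in the $C^1$ topology.

Apply Lemma \ref{second} to $\Delta^s_{x_0}$ and $\Delta^u_{x_0}$, so that $h_{A_0}g\in\SV$. Shrink $Y$ so that it misses $B(z,2\rho)$. For every rational affine map $A'$ close enough to $A_0$ we have $h_{A'}\in\mathcal G$ and $h_{A'}g\in\SV$, and hence $h_{A'}g\in\SE$. It follows that
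\begin{equation}\label{miss}
\Delta^s_x\cap A'\bigl(\Delta^u_x\cap B(z,\rho)\bigr)=\emptyset\quad\text{for all }x\in Y.
\end{equation}
Indeed, by Lemma \ref{wandering}(3), a point of this intersection would lie in $\Gamma^{h_{A'}g}_\eps(x)$. It would differ from $x$, because $h_{A'}$ fixes $x$ and $x\notin B(z,\rho)$.

The space $T_{a_0}\Delta^s_{x_0}\oplus DA_0(T_{b_0}\Delta^u_{x_0})$ has codimension $k$. Choose a complementary subspace $W\cong\R^k$ spanned by coordinate vectors. Consider the equation
$$\sigma_x(\xi)-A(\tau_x(\zeta))=0\quad\text{in }\R^d/W,$$
with unknowns $(\xi,\zeta)$ and parameters $(x,A)$. For $(x_0,A_0)$, the points $a_0,b_0$ give a solution at which the derivative in $(\xi,\zeta)$ is invertible. By the implicit function theorem with continuous parameters, for $(x,A)$ near $(x_0,A_0)$ there are points $a(x,A)\in\Delta^s_x$ and $b(x,A)\in\Delta^u_x\cap B(z,\rho)$, continuous in $(x,A)$, such that
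$$w(x,A):=a(x,A)-A(b(x,A))\in W,\qquad w(x_0,A_0)=0.$$

Choose $\eta>0$ so that \eqref{miss} holds for $A'=A+\psi$ whenever $A$ is rational and $\eta$-close to $A_0$, and $\psi(y)=Ly+q$ is a rational affine map into $W$ with $\|L\|,|q|<\eta$. Then fix a rational $A$ so close to $A_0$, and shrink $Y$ so much, that $|w(x,A)|\leq\eta/2$ on $Y$. Define
$$F\colon Y\to B\times W,\qquad F(x)=(b(x,A),w(x,A)).$$
If $F(x)$ were on the graph of such a $\psi$, then $a(x,A)=(A+\psi)(b(x,A))$, contradicting \eqref{miss}. For $k=0$ the graph of $\psi=0$ is the whole space, so $k\geq1$. Lemma \ref{nobeling} now gives $\dim F(Y)\leq k-1$.

It remains to see that $F$ is injective, since it is then a homeomorphism of the compact set $Y$ onto $F(Y)$. If $F(x)=F(x')$, then $b(x,A)=b(x',A)$ and $a(x,A)=a(x',A)$. So $\Delta^u_x$ meets $\Delta^u_{x'}$, and $\Delta^s_x$ meets $\Delta^s_{x'}$. Hence $x'\in\Gamma^g_\eps(x)$, and $x'=x$ because $g\in\SE$.
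\end{proof}

\subsection{Removal of tangencies}
Fix $B\in\SB$, a rational closed ball $V\subset B$, indices $i,j$, an integer $m\geq1$, and a coordinate $p\in\{1,\dots,d\}$. Write $\mathbb S^1=\R/\Z$.

\begin{lemma}\label{loops}
Let $g\in\SV_*$, $X=V\cap X_{ijm}(g)$ and $\delta>0$. There is a continuous map $\gamma\colon X\times\mathbb S^1\to\R^d$ with $|\gamma|<\delta$ and $\int_0^1\gamma(x,\theta)\,d\theta=0$ for all $x$, such that
\begin{equation}\label{avoid}
v+\gamma(x,\theta)\notin E^s_g(x)\quad\text{for all }(x,\theta)\text{ and all }v\in E^u_g(x)\text{ with }v_p=1.
\end{equation}
\end{lemma}

\begin{proof}
If $X$ contains no tangencies, take $\gamma=0$. Otherwise $k=u_j-u_i\geq1$. By Proposition \ref{dimension} and (D2), the compact set of tangencies in $X$ has a compact neighborhood $X'$ in $X$ with $\dim X'\leq k-1$. On $X\setminus X'$, the distance to $E^s_g(x)$ from the vectors of $E^u_g(x)$ of norm at least $1$ has a positive lower bound. So \eqref{avoid} holds there for every sufficiently small $\gamma$.

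Let $\mathcal C$ be the Banach space of continuous maps $X\times\mathbb S^1\to\R^d$ with zero mean in $\theta$. It suffices to show that a generic $\gamma\in\mathcal C$ satisfies \eqref{avoid} over $X'$. We need only consider the relatively open set $X''\subset X'$ where $E^u_g(x)\not\subset\{v_p=0\}$. On $X''$, let $e(x)$ be the shortest vector of $E^u_g(x)$ with $p$-th coordinate $1$, which is continuous in $x$. Put
$$S(x)=E^s_g(x)+\bigl(E^u_g(x)\cap\{v_p=0\}\bigr).$$
Then $\dim S(x)\leq d-k-1$, and \eqref{avoid} says that $e(x)+\gamma(x,\theta)\notin S(x)$.

The function $\dim S(x)$ is lower semicontinuous, and $S$ is continuous on each of its level sets. Therefore $X''$ is a countable union of compact sets $Y$, each carrying a continuous family of linear surjections $\pi_x\colon\R^d\to\R^{k+1}$ that vanish on $S(x)$. Fix such a $Y$, and let $J$ be one of two closed half circles covering $\mathbb S^1$. The condition
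\begin{equation}\label{nonzero}
\pi_x\bigl(e(x)+\gamma(x,\theta)\bigr)\neq0\quad\text{on }Y\times J
\end{equation}
is open in $\mathcal C$. We check that it is dense.

Let $\gamma\in\mathcal C$. Since $\dim(Y\times J)\leq k$, by (D3) an arbitrarily small continuous correction makes the left side of \eqref{nonzero} nowhere zero. Lift this correction to $\R^d$ by a continuous right inverse of $\pi_x$, and extend it by Tietze's theorem to a small continuous map $\omega$ on $X\times\mathbb S^1$. Fix a continuous function $\chi$ on $\mathbb S^1$ that vanishes on $J$ and has integral $1$. Then
$$\gamma(x,\theta)+\omega(x,\theta)-\chi(\theta)\int_0^1\omega(x,t)\,dt$$
belongs to $\mathcal C$, is close to $\gamma$, and satisfies \eqref{nonzero}. Baire's theorem, applied to the countably many pairs $(Y,J)$, finishes the proof.
\end{proof}

Let $\SZ'$ be the set of $g\in\SV$ for which there are $x\in V\cap X_{ijm}(g)$ and $v\in E^s_g(x)\cap E^u_g(x)$ with $v_p=1$ and $|v|\leq\sqrt d$.

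\begin{proposition}\label{corrugation}
The set $\SZ'$ is closed and nowhere dense in $\SV$.
\end{proposition}

\begin{proof}
It is closed by (H2). Since $\SV_*$ is dense in $\SV$, it suffices to approximate each $g\in\SV_*$ by diffeomorphisms outside $\SZ'$.

Take a small $\delta>0$, and let $X$ and $\gamma$ be as in Lemma \ref{loops}. If we restrict \eqref{avoid} to vectors with $|v|\leq2\sqrt d$, it becomes an open condition on $\gamma$, by compactness. Extend $\gamma$ to $B\times\mathbb S^1$ with compact support, approximate it by a smooth map, and subtract the mean in $\theta$. We obtain a smooth compactly supported map $\gamma\colon B\times\mathbb S^1\to\R^d$, with zero mean and $|\gamma|<2\delta$, that satisfies \eqref{avoid} for $x\in X$ and $|v|\leq2\sqrt d$. Define
$$h_n(y)=y+\frac1n\int_0^{ny_p}\gamma(y,\theta)\,d\theta.$$
Both $\gamma$ and its derivatives in $y$ have zero mean, so their primitives in $\theta$ are bounded. Thus $h_n$ tends uniformly to the identity, and
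\begin{equation}\label{derivative}
Dh_n(y)v=v+v_p\,\gamma(y,ny_p)+O(|v|/n).
\end{equation}
For large $n$, the map $h_n$ is a diffeomorphism supported in $B$ and $3\delta$-close to the identity in the $C^1$ topology. Taking $\delta$ small, we make $h_ng$ as close to $g$ as we wish.

Suppose that $h_ng\in\SZ'$ for infinitely many $n$. By Lemma \ref{wandering}, there are
$$x_n\in V\cap K^s_{j,m}(g),\qquad y_n=h_n^{-1}(x_n)\in K^u_{i,m}(g),\qquad v_n\in E^u_g(y_n)$$
such that $Dh_n(y_n)v_n$ belongs to $E^s_g(x_n)$, has $p$-th coordinate $1$, and has norm at most $\sqrt d$. As $\delta$ is small, we can rescale $v_n$ so that $(v_n)_p=1$ and $|v_n|\leq2\sqrt d$. Along a subsequence, $x_n$ and $y_n$ converge to a point $x\in X$, the vectors $v_n$ converge to some $v\in E^u_g(x)$, and $n(y_n)_p$ converges in $\mathbb S^1$ to some $\theta$. By \eqref{derivative} and (H2),
$$v+\gamma(x,\theta)\in E^s_g(x).$$
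This contradicts \eqref{avoid}. Hence $h_ng\notin\SZ'$ for all large $n$.
\end{proof}

\begin{proposition}\label{qa}
The expansive elements of $\SU\setminus\SQ$ form a meager set.
\end{proposition}

\begin{proof}
If $g\in\SV$ has a tangency, then by (H3) it has one in some $B\in\SB$. Dividing a common tangent vector by its coordinate of largest modulus, we see that $g$ belongs to one of the countably many sets $\SZ'$. So $\SV\setminus\SQ$ is meager by Proposition \ref{corrugation}. The set $(\SE\cap\SU)\setminus\SV$ is contained in the boundary of $\overline\SE$, which is nowhere dense. Therefore $(\SE\cap\SU)\setminus\SQ$ is meager. Now take the union over $\eps=1/n$, $n\geq1$.
\end{proof}

\section{The generic classification}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\diff^1(M)$ is second countable, the open set $\SH$ is a countable union of standard neighborhoods as in Lemma \ref{holder}. Remove from $\diff^1(M)$ the meager set of Proposition \ref{necessary}. For each of these neighborhoods, remove also the meager sets given by Theorem \ref{countable} with $r=1$ and by Propositions \ref{infinite} and \ref{qa}. Let $f$ belong to the remaining residual set.

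(1) If $f$ is cw-expansive, then $f\in\SH$. If $f\in\SH$, its dynamical balls of radius $c$ are compact sets with finitely many accumulation points. They are therefore countable, and so totally disconnected.

(2) If $f$ is finite expansive, then $f\in\SH$ by (1), and $f\in\SH_0$ by Proposition \ref{infinite}. Conversely, let $f\in\SH_0$. By Lemma \ref{open}, the set $\{\kappa_f=0\}$ is compact. It is invariant and contains no tangencies, so by Lemma \ref{secant} the dynamical balls of some radius $\eps\leq c$ centered in it are singletons. By Theorem \ref{countable}, all other dynamical balls of radius $\eps$ have at most $N$ points. Thus $f$ is $N$-expansive, and in particular finite expansive.

(3) If $f$ is expansive, then $f\in\SH$ by (1), and $f\in\SQ$ by Proposition \ref{qa}. The converse is Lemma \ref{secant} with $Y=M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{surfaces}]
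An element $f$ of $\SH$ has no sinks. Indeed, a wandering point in the basin of a sink has an unstable manifold of positive dimension, and so it has negative defect. In the same way $f$ has no sources. Conversely, if a hyperbolic surface diffeomorphism has no sinks and no sources, then all its basic sets have $s_i=u_i=1$, and its defect is identically zero. So on a surface, $\SH$ is the set of hyperbolic diffeomorphisms without sinks and sources, and $\SH_0=\SQ$. On surfaces $\SQ$ is the set of Anosov diffeomorphisms \cite{M2}.

By \cite[Corollary II]{M3}, a $C^1$-generic surface diffeomorphism is hyperbolic or has infinitely many sinks or sources. The first two assertions now follow from Theorem \ref{main}. For the last one, the example of \cite{APV} is hyperbolic and has no sinks and no sources, so the open set $\SH$ is non-empty for the bitorus. This surface carries no continuous line field, and hence no Anosov diffeomorphism.
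\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
By Theorem \ref{main}, it suffices to find a non-empty open subset of $\SH_0\setminus\SQ$. Let $f$ be the diffeomorphism of $\mathbb T^3\#\mathbb T^3$ constructed in \cite{FR}. It is hyperbolic, and its basic sets are an attractor with one-dimensional stable manifolds and a repeller with one-dimensional unstable manifolds. On the wandering set, $E^s_f$ and $E^u_f$ are continuous line fields that are nowhere equal.

Take a compact trapping neighborhood $M_1$ of the attractor that misses the repeller, and a point of $\inte M_1\setminus f(M_1)$. Choose coordinates centered at this point with $E^s_f(0)=\R e_1$ and $E^u_f(0)=\R e_2$. The map
$$y\mapsto(y_2,\ y_1+y_2^2,\ y_1y_2-y_3)$$
has Jacobian $1$ at the origin, so it agrees near the origin with a compactly supported diffeomorphism $H$ of $\R^3$. Put $h(y)=\delta H(y/\delta)$. For small $\delta$, the support of $h$ lies in $\inte M_1\setminus f(M_1)$. Then $hf$ has the same trapping neighborhood and the same basic sets as $f$. So $hf$ and all nearby diffeomorphisms are hyperbolic, with defect $1$ at every wandering point, and they belong to $\SH_0$.

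Let $y$ range over a small fixed closed disc around the origin in the plane $\{y_3=0\}$. At the point $h(\delta y)$, the formulas in Lemma \ref{wandering} give
$$E^s_{hf}=E^s_f(\delta H(y)),\qquad E^u_{hf}=DH(y)E^u_f(\delta y).$$
As $\delta\to0$, these lines converge uniformly to $\R(1,0,0)$ and $\R(1,2y_2,y_1)$. Fix a small $\delta$. For every $g$ close to $hf$, normalize the generators of $E^u_g$ and $E^s_g$ at $h(\delta y)$ to have first coordinate $1$. By (H2), their difference is a continuous map from the disc to $\R^2$, uniformly close to $y\mapsto(2y_2,y_1)$. It has non-zero degree on the boundary, so it vanishes somewhere. Thus $g$ has a tangency, and $g\notin\SQ$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arb} A. Arbieto, \emph{Periodic orbits and expansiveness}, Math. Z. \textbf{269} (2011), 801--807.

\bibitem{Art} A. Artigue, \emph{Robustly $N$-expansive surface diffeomorphisms}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 2367--2376.

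\bibitem{AC} A. Artigue and D. Carrasco-Olivera, \emph{A note on measure-expansive diffeomorphisms}, J. Math. Anal. Appl. \textbf{428} (2015), 713--716.

\bibitem{ACC} A. Artigue, B. Carvalho and J. Cueto, \emph{$C^1$-generic continuum-wise expansive surface diffeomorphisms}, arXiv:2603.12909 (2026).

\bibitem{APV} A. Artigue, M. J. Pacifico and J. L. Vieitez, \emph{$N$-expansive homeomorphisms on surfaces}, Commun. Contemp. Math. \textbf{19} (2017), 1650040.

\bibitem{CC} B. Carvalho and W. Cordeiro, \emph{$N$-expansive homeomorphisms with the shadowing property}, J. Differential Equations \textbf{261} (2016), 3734--3755.

\bibitem{FR} J. Franks and C. Robinson, \emph{A quasi-Anosov diffeomorphism that is not Anosov}, Trans. Amer. Math. Soc. \textbf{223} (1976), 267--278.

\bibitem{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

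\bibitem{Kato} H. Kato, \emph{Continuum-wise expansive homeomorphisms}, Canad. J. Math. \textbf{45} (1993), 576--598.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{Lee} M. Lee, \emph{Continuum-wise expansiveness for generic diffeomorphisms}, Nonlinearity \textbf{31} (2018), 2982--2988; arXiv:1603.01904.

\bibitem{Ma} Z. Ma, article on generic $n$-expansive surface diffeomorphisms (2025), known to us only through the note added in proof to \cite{ACC}.

\bibitem{M1} R. Ma\~n\'e, \emph{Expansive diffeomorphisms}, Dynamical Systems (Warwick, 1974), Lecture Notes in Math. 468, Springer, 1975, 162--174.

\bibitem{M2} R. Ma\~n\'e, \emph{Quasi-Anosov diffeomorphisms and hyperbolic manifolds}, Trans. Amer. Math. Soc. \textbf{229} (1977), 351--370.

\bibitem{M3} R. Ma\~n\'e, \emph{An ergodic closing lemma}, Ann. of Math. \textbf{116} (1982), 503--540.

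\bibitem{Mo} C. A. Morales, \emph{A generalization of expansivity}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 293--301.

\bibitem{MS} C. A. Morales and V. F. Sirvent, \emph{Expansive Measures}, IMPA, 2013.

\bibitem{PT} J. Palis and F. Takens, \emph{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations}, Cambridge University Press, 1993.

\bibitem{Sakai} K. Sakai, \emph{Continuum-wise expansive diffeomorphisms}, Publ. Mat. \textbf{41} (1997), 375--382.

\bibitem{SYC} T. Sauer, J. A. Yorke and M. Casdagli, \emph{Embedology}, J. Statist. Phys. \textbf{65} (1991), 579--616.

\bibitem{Shub} M. Shub, \emph{Global Stability of Dynamical Systems}, Springer, 1987.

\bibitem{Th} M. Theilli\`ere, \emph{Convex integration theory without integration}, Math. Z. \textbf{300} (2022), 2737--2770.

\bibitem{Yom} Y. Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. \textbf{264} (1983), 495--515.

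\end{thebibliography}

\end{document}
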